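\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sb}{\mathbb S}
\newcommand{\fe}{\mathfrak e}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{Non-Existence of Finite Energy Solutions to the Compressible Navier--Stokes Equations: Arbitrary Data and the Role of the Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

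\begin{document}
\maketitle

\begin{abstract}
Li, Wang and Xin showed that the compressible Navier--Stokes equations with compactly supported density have no solution in $C^1([0,T];H^m(\R^n))$, however small $T$ is, in two situations: for $n=1$ under sign conditions on the data near the vacuum, and for heat-conductive flows whose entropy is finite in the vacuum. We prove that in one dimension no nontrivial data admit such a solution. With heat conduction this holds for $n\le4$ without any condition on the entropy, and it fails for every $n\ge5$. For isentropic flows it fails for every $n\ge3$. For planar isentropic flows, and for flows without heat conduction in dimensions two and three, we show that any such solution would lead to finite time breakdown in the homogeneous Sobolev space. The main tool is the analyticity in time of the particle paths, which makes a large-time obstruction act instantly.
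\end{abstract}

\section{Introduction and Main Results}

The full compressible Navier--Stokes system for a polytropic gas in $\R^n$ reads
\begin{equation}\label{full}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
\rho\dot u+\nabla p=Lu,\\
\rho\dot e+p\dv u=Q(\nabla u)+\kappa\Delta e,\qquad p=(\gamma-1)\rho e.
\end{cases}
\end{equation}
Here $\rho,u,e,p$ are the density, velocity, internal energy and pressure, $\dot f=f_t+u\cdot\nabla f$, and
\[
\Sb(Z)=\mu(Z+Z^T)+\lambda(\tr Z)I,\qquad Lu=\dv\Sb(\nabla u),\qquad Q(Z)=\Sb(Z):Z.
\]
The constants satisfy $\gamma>1$, $\kappa\ge0$, $\mu>0$, $2\mu+n\lambda\ge0$ and $\nu:=2\mu+\lambda>0$. Thus $Q\ge0$ and $\int Q(\nabla u)\ge\min\{\mu,\nu\}\|\nabla u\|_2^2$. The isentropic system is
\begin{equation}\label{isen}
\rho_t+\dv(\rho u)=0,\qquad \rho\dot u+\nabla p=Lu,\qquad p=A\rho^\gamma\quad(A>0).
\end{equation}
Put $\theta=0$ for \eqref{isen}, and $\theta=1$ for \eqref{full} with $\kappa=0$. In both cases
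\begin{equation}\label{pres}
\dot p+\gamma p\dv u=\theta(\gamma-1)Q(\nabla u).
\end{equation}
Our only assumptions on the initial data are
\begin{equation}\label{data}
\rho_0\ge0,\quad \supp\rho_0\subset B_R,\quad p_0\ge0,\quad
E_0:=\int\Big(\frac12\rho_0|u_0|^2+\frac{p_0}{\gamma-1}\Big)dx>0,
\end{equation}
for some ball $B_R=\{|x|<R\}$. We write $M=\int\rho_0$. As in \cite{LWX}, a \emph{finite energy solution} is one whose unknowns, $(\rho,u,e)$ or $(\rho,u)$, lie in
\[
C^1([0,T];H^m(\R^n)),\qquad m>[n/2]+2 .
\]

Away from vacuum, global solutions go back to Kazhikhov--Shelukhin \cite{KS} in one dimension, and to Matsumura--Nishida \cite{MN} near an equilibrium. With vacuum at infinity, the theory is set in homogeneous spaces, which control $\nabla u$ but not $u$ in $L^2$. Local solutions in such spaces are due to Cho, Choe and Kim \cite{CCK,CK} and to Li--Liang \cite{LL}. Global isentropic solutions are known for small data \cite{HLX,LX,XZ} and, in the plane, for large bulk viscosity \cite{LeX}.

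Finite energy solutions behave differently. Xin \cite{X} proved that under \eqref{data} their life span is finite if $\kappa=0$, or if the flow is isentropic and $n=1$. Further blow-up results are in \cite{CJ,R,XY}. Li, Wang and Xin \cite{LWX} used Hopf's lemma to show that the life span is zero in three cases:
\begin{enumerate}
\item for \eqref{isen} with $n=1$ and $\{\rho_0>0\}=(0,1)$, if $u_0(x_0)<0$ for some $x_0\in(0,1)$, and $u_0\le0$ and $\rho_0'/\rho_0\ge c>0$ on $(0,x_0)$, or if the mirror condition holds at $x=1$;
\item for \eqref{full} with $n=1$ and $\kappa=0$, under similar sign conditions;
\item for \eqref{full} with $\kappa>0$, if the entropy is finite in the vacuum, so that $e=0$ there.
\end{enumerate}
Related results have since been obtained for a free boundary problem \cite{LY} and a two-phase model \cite{LWZ}. For one-dimensional heat-conductive flows with rapidly decaying positive density, Li and Xin \cite{LX2} showed that the temperature becomes uniformly positive at once. To our knowledge the extra hypotheses in the three cases above have not been removed. Our first two theorems remove them.

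\begin{theorem}\label{T1}
Let $n=1$. Neither \eqref{isen} nor \eqref{full} with $\kappa=0$ has a finite energy solution, for any $T>0$ and any data satisfying \eqref{data}.
\end{theorem}

\begin{theorem}\label{T2}
Let $1\le n\le4$ and $\kappa>0$. Then \eqref{full} has no finite energy solution, for any $T>0$ and any data satisfying \eqref{data}.
\end{theorem}

\begin{remark}
For \eqref{isen}, the condition $E_0>0$ only says that $\rho_0\not\equiv0$. For \eqref{full} it excludes the steady solution $(\rho_0,0,0)$. The condition $p_0\ge0$ is needed in Theorem \ref{T1}. Indeed, take smooth compactly supported data with $\rho_0>0$ on $\supp u_0$. Then $\dot u=0$, $p=\nu u_x$ defines a short time solution of \eqref{full} with $\kappa=0$.
\end{remark}

The bound $n\le4$ in Theorem \ref{T2} is sharp, and the isentropic part of Theorem \ref{T1} is false in every dimension $n\ge3$.

\begin{theorem}\label{T3}
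Let $m>[n/2]+2$, and let $0\le\varrho\in C_c^\infty(\R^n)$, $\varrho\not\equiv0$.
\begin{enumerate}
\item[(i)] Let $n\ge3$ and $\varrho^\gamma\in C^\infty$. If $n\le4$, let $\varrho$ be even. Then for every small $a>0$, \eqref{isen} has a finite energy solution with $\rho_0=a\varrho$.
\item[(ii)] Let $n\ge5$ and $\kappa>0$. Then \eqref{full} has a finite energy solution with $\rho_0=\varrho$, $e\ge0$, and $e_0>0$ on $\{\varrho>0\}$.
\end{enumerate}
\end{theorem}

It remains to consider \eqref{isen} with $n=2$, and \eqref{full} with $\kappa=0$ and $n\ge2$. We do not settle these cases for all data. For $n\le3$ we reduce them to global regularity in the homogeneous space. Let
\[
D=\{w\in H^1_{\rm loc}:\nabla w\in L^2\}\quad(n=2),\qquad
D=\{w\in L^{2n/(n-2)}:\nabla w\in L^2\}\quad(n\ge3).
\]
For $n=2,3$, fix $n<r\le6$ and put $W=H^1\cap W^{1,r}$. A \emph{strong continuation} to $[0,T_1)$ of a finite energy solution is an extension $(\rho,u,p)$ which solves the mass and momentum equations and \eqref{pres}, and which satisfies, for each $t<T_1$,
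\begin{equation}\label{strong}
\rho,u\in L^\infty(\R^n\times(0,t)),\quad u\in H^1(0,t;D),\quad
\nabla u\in L^2(0,t;W),\quad p\in L^\infty(0,t;W).
\end{equation}

\begin{theorem}\label{T4}
Assume \eqref{data}. A finite energy solution has no strong continuation to $[0,\infty)$ in each of the following cases:
\begin{enumerate}
\item[(a)] the system \eqref{isen} with $n=2$;
\item[(b)] the system \eqref{isen} with $n=3$ and $\int\rho_0u_0\ne0$;
\item[(c)] the system \eqref{full} with $\kappa=0$, $n=2,3$ and $2\mu+n\lambda>0$.
\end{enumerate}
In case (c), every strong continuation has $T_1\le2R\sqrt{M/(kE_0)}$, where $k=\min\{2,n(\gamma-1)\}$.
\end{theorem}

Unlike the blow-up results above, Theorem \ref{T4} assumes $u\in L^2$ only on an arbitrarily short initial interval. Global existence in the homogeneous space therefore implies instant non-existence in the inhomogeneous one.

\begin{corollary}\label{Cor}
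Assume \eqref{data}. The system \eqref{isen} has no finite energy solution for any $T>0$ in each of the following cases.
\begin{enumerate}
\item[(i)] $n=2$, $A=M=1$ and $\nu\ge\nu_1$, where $\nu_1$ depends only on $\mu$, $\gamma$ and the data.
\item[(ii)] $n=2$ and, with $\bar\rho=\|\rho_0\|_\infty$ and a small $\varepsilon=\varepsilon(A,\gamma,\mu,\lambda)>0$,
\[
\Big(\frac1M\int\rho_0\sqrt{1+\bar\rho|x|^2/M}\Big)^{\frac13}
\big[1+(AM\bar\rho^\gamma)^{-\frac23}\big]\bar\rho
\big[E_0+M(\|\nabla u_0\|_2^2+\|p_0\|_2^2)\big]\le\varepsilon .
\]
\item[(iii)] $n=3$, $A=1$, $m\ge4$, $\int\rho_0u_0\ne0$ and $E_0\le\varepsilon$, where $\varepsilon>0$ depends only on $\mu,\lambda,\gamma$ and on upper bounds for $\|\rho_0\|_\infty$ and $\|\nabla u_0\|_2$.
\end{enumerate}
\end{corollary}

The proof of Theorem \ref{T1} uses no maximum principle. As in \cite{X,LWX}, a finite energy solution solves an overdetermined boundary value problem. We drop one boundary condition and show that the remaining problem has a solution which is analytic in time. By analyticity, the dropped condition holds as long as this solution exists. A priori estimates then make the solution global, and this contradicts Xin's virial identity.

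Analyticity is obtained by the parameter trick of Masuda \cite{Ma} and Angenent \cite{An}. The estimates use the representation formula of \cite{KS} and the equation for the effective viscous flux, as in \cite{LX1}. In higher dimensions we use a Lagrangian fixed point argument, in the spirit of \cite{D}. The large-time argument for Theorem \ref{T4}(b) is that of Rozanova \cite{R}.

Sections 2--5 contain the proofs of the four theorems, in order. We write $\|\cdot\|_s$ for the $L^s$ norm in $x$, and $L^2X$, $H^1X$, etc.\ for spaces of $X$-valued functions of time.

\section{Proof of Theorem \ref{T1}}

\subsection{Reformulation of Theorem \ref{T1}}

Suppose that a finite energy solution exists. After a translation, $\supp\rho_0\subset[0,\ell]$. Let $\eta$ be the flow, $\eta_t=u(\eta,t)$, $\eta(x,0)=x$. Outside $[\eta(0,t),\eta(\ell,t)]$ we have $\rho=p=0$, so $u_{xx}=0$. Since $u\in L^2$, $u=0$ there. Hence the two endpoints do not move, and $u=u_x=p=0$ at both. On $(0,\ell)$ set
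\[
v=u\circ\eta,\qquad J=\eta_x,\qquad P=p\circ\eta,\qquad G=(\nu u_x-p)\circ\eta .
\]
Since $(\rho\circ\eta)J=\rho_0$, these functions satisfy
\begin{equation}\label{over}
\begin{cases}
\rho_0v_t=G_x,\qquad J_t=v_x=qJ,\qquad q:=(G+P)/\nu,\\
P_t=-\gamma qP+\theta(\gamma-1)\nu q^2,\\
v=G=0\ \text{ at }x=0,\ell,\qquad (v,J,P)|_{t=0}=(u_0,1,p_0).
\end{cases}
\end{equation}
As $v_t=\dot u\circ\eta$ and $\dot u\in C([0,T];H^1)$, they belong to the class
\begin{equation}\label{class}
v\in C^1([0,T];H^1),\quad J,P\in C^1([0,T];L^\infty),\quad
G\in C^1([0,T];L^2)\cap C([0,T];H^1).
\end{equation}
So Theorem \ref{T1} follows from the next statement.

\begin{theorem}\label{T1r}
For data as above, \eqref{over} has no solution in the class \eqref{class} for any $T>0$.
\end{theorem}

\subsection{Proof of Theorem \ref{T1r}}

Suppose there is a solution. We first derive a closed system for $(G,J,P)$. Let
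\[
V=\{\phi\in H^1_0(0,\ell):\ \phi_x=\rho_0w\text{ for some }w\in L^2(\rho_0\,dx)\},\qquad
\langle\phi,\psi\rangle_V=\int_{\{\rho_0>0\}}\frac{\phi_x\psi_x}{\rho_0}.
\]
This is a Hilbert space, continuously embedded in $H^1_0$, and $G\in C([0,T];V)$. Differentiating $G=\nu v_x/J-P$ in time gives
\[
G_t=\nu v_{xt}/J+N,\qquad N=N(G,P):=-\gamma qG+(1-\theta)(\gamma-1)q(G+P).
\]
For $\phi\in V$ we have $\int v_{xt}\phi=-\int v_t\phi_x=-\langle G,\phi\rangle_V$. Therefore
\begin{equation}\label{aux}
\begin{cases}
\displaystyle\int JG_t\phi+\nu\langle G,\phi\rangle_V=\int JN\phi\qquad\text{for all }\phi\in V,\\[1mm]
J_t=qJ,\qquad P_t=-\gamma qP+\theta(\gamma-1)\nu q^2.
\end{cases}
\end{equation}
A solution of \eqref{aux} on $[0,\tau]$ will mean one with $J,P\in C^1([0,\tau];L^\infty)$ and
\[
G\in X:=H^1(0,\tau;L^2)\cap C([0,\tau];V),\qquad \|G\|_X=\|G_t\|_{L^2L^2}+\|G\|_{L^\infty V}.
\]

\begin{lemma}\label{local}
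Let $K\ge1$, $\|G_0\|_V\le K$, $|P_0|\le K$ and $K^{-1}\le J_0\le K$. Then \eqref{aux} has a solution with these data on $[0,\tau]$, where $\tau=\tau(K)>0$. It is real analytic on $(0,\tau)$ with values in $V\times L^\infty\times L^\infty$. Two solutions with these data agree as long as both exist.
\end{lemma}

\begin{proof}
We allow complex values. For $f\in L^2L^2$, consider
\begin{equation}\label{lin1}
\int J_0\tilde G_t\phi+\nu\langle\tilde G,\phi\rangle_V=\int f\phi\quad(\phi\in V),\qquad \tilde G(0)=G_0 .
\end{equation}
The embedding $V\subset L^2(J_0dx)$ is compact. Expansion in eigenfunctions of $\langle\cdot,\cdot\rangle_V$ gives a unique solution $\tilde G\in X$. Testing with the time derivative gives
\[
\|\tilde G\|_X\le C_1(\|G_0\|_V+\|f\|_{L^2L^2}),
\]
with $C_1=C_1(K)\ge1$ independent of $\tau$.

Let $0<\delta\le1/(2K)$, and let $\zeta\in\mathbb C$ with $|\zeta-1|<\delta$. We solve \eqref{aux} with $\partial_t$ replaced by $\zeta^{-1}\partial_t$. Let $\mathcal B$ be the set of $Y=(G,J,P)\in X\times C([0,\tau];L^\infty)^2$ such that
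\[
G(0)=G_0,\qquad \|G\|_X\le2C_1K,\qquad |J-J_0|\le\delta,\qquad |P-P_0|\le\delta .
\]
Map $Y$ to $(\tilde G,\tilde J,\tilde P)$, where $\tilde G$ solves \eqref{lin1} with $f=(J_0-J/\zeta)G_t+JN$, and
\[
\tilde J=J_0+\zeta\int_0^tqJ,\qquad
\tilde P=P_0+\zeta\int_0^t\big(-\gamma qP+\theta(\gamma-1)\nu q^2\big).
\]
Since $V\subset L^\infty$, on $\mathcal B$ we have $\|f\|_{L^2L^2}\le C(\delta+\sqrt\tau)$ and $|\tilde J-J_0|+|\tilde P-P_0|\le C\tau$, with $C=C(K)$. For the difference $\Delta$ of two elements of $\mathcal B$,
\begin{align*}
\|\Delta\tilde G\|_X&\le C(\delta+\sqrt\tau)\|\Delta G\|_X+C\|\Delta(J,P)\|_{L^\infty L^\infty},\\
\|\Delta(\tilde J,\tilde P)\|_{L^\infty L^\infty}&\le C\tau\big(\|\Delta G\|_X+\|\Delta(J,P)\|_{L^\infty L^\infty}\big).
\end{align*}
So in the norm $\|G\|_X+\tau^{-1/2}\|(J,P)\|_{L^\infty L^\infty}$ the Lipschitz constant is at most $C(\delta+\sqrt\tau)$. Choosing $\delta$ and then $\tau$ small, we get a contraction of $\mathcal B$, uniformly in $\zeta$. The iterates of the constant function $(G_0,J_0,P_0)$ are holomorphic in $\zeta$. Hence so is the fixed point $Y_\zeta$, and $Y_1$ is a real solution of \eqref{aux}.

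Any solution with the same data lies in $\mathcal B$ if $\tau$ is small enough, since $\|G\|_X\to\|G_0\|_V$ as $\tau\to0$. This gives uniqueness for a short time and, by restarting, on the whole common interval.

For real $\zeta$, the function $t\mapsto Y_\zeta(t/\zeta)$ solves \eqref{aux}. Fix $s\in(0,\tau)$. By uniqueness, $Y_1(t)=Y_{t/s}(s)$ for $t$ near $s$, and the right side is analytic in $t$.
\end{proof}

By Lemma \ref{local}, our solution extends to a maximal solution $(G,J,P)$ of \eqref{aux} on $[0,T^*)$, with $T<T^*\le\infty$. It is analytic on $(0,T^*)$. Moreover,
\begin{equation}\label{blow}
T^*<\infty\quad\Longrightarrow\quad
\sup_{t<T^*}\big(\|G\|_V+\|P\|_\infty+\|J\|_\infty+\|1/J\|_\infty\big)=\infty .
\end{equation}
Extend $v$ and $\eta$ by $v=\int_0^xqJ\,dy$ and $\eta=\int_0^xJ\,dy$. The functions $v(\ell,t)$ and $\rho_0v_t-G_x\in L^2$ are analytic on $(0,T^*)$ and vanish on $(0,T)$. Hence \emph{all of \eqref{over} holds on $[0,T^*)$}. In particular $\eta_t=v$, $0\le\eta\le\ell$ and $\int J=\ell$. From \eqref{over},
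\begin{equation}\label{energy}
(PJ^\gamma)_t=\theta(\gamma-1)\nu q^2J^\gamma,\qquad
\frac d{dt}\int\Big(\frac12\rho_0v^2+\frac{PJ}{\gamma-1}\Big)=-(1-\theta)\nu\int q^2J .
\end{equation}
Thus $P\ge0$ and $\int\rho_0v^2\le2E_0$.

\begin{lemma}\label{finite}
$T^*<\infty$.
\end{lemma}

\begin{proof}
Since $\int G_x\eta=-\int GJ=\int(PJ-\nu v_x)=\int PJ$, we have the virial identity
\[
\frac d{dt}\int\rho_0v\eta=\int\rho_0v^2+\int PJ .
\]
If $\theta=1$, the right side is at least $\min\{2,\gamma-1\}E_0$. If $\theta=0$, then $P=A(\rho_0/J)^\gamma$, and Jensen's inequality for the measure $J\,dx$ gives $\int PJ\ge AM^\gamma\ell^{1-\gamma}$. In both cases $\int\rho_0v\eta$ grows at least linearly. But it is bounded by $\ell\sqrt{2ME_0}$.
\end{proof}

\begin{lemma}\label{bounds}
The supremum in \eqref{blow} is finite.
\end{lemma}

\begin{proof}
Constants may depend on the data and on $T^*$. Since $\nu(\log J)_t=G+P$ and $G=\int_0^x\rho_0v_t\,dy$,
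\begin{equation}\label{rep}
\nu\log J=\int_0^x\rho_0(v-u_0)\,dy+\int_0^tP\,ds .
\end{equation}
The first term is at most $2\sqrt{2ME_0}$ in absolute value, so $J\ge c>0$. If $\theta=0$, it follows that $P=p_0J^{-\gamma}\le C$.

Take $\phi=G$ in \eqref{aux}. With $c_\theta=\frac12-\gamma+(1-\theta)(\gamma-1)$,
\[
\frac12\frac d{dt}\int JG^2+\nu\|G\|_V^2=c_\theta\int v_xG^2+(1-\theta)(\gamma-1)\int JqPG .
\]
The last term is present only if $\theta=0$, and then it is at most $C(1+\int JG^2)$. For the other term, use $\|G\|_\infty^2\le C\|G\|_2\|G\|_V$ to get
\[
\Big|\int v_xG^2\Big|=2\Big|\int vGG_x\Big|\le2\sqrt{2E_0}\,\|G\|_\infty\|G\|_V\le C\|G\|_2^{1/2}\|G\|_V^{3/2}.
\]
The inequalities of Young and Gronwall, with $J\ge c$, now give
\[
\sup_{t<T^*}\|G\|_2^2+\int_0^{T^*}\|G\|_\infty^2\,dt\le C .
\]

Next, $\nu P_t=(G+P)\big(\theta(\gamma-1)(G+P)-\gamma P\big)$. In this quadratic form the coefficient of $P^2$ is at most $-1$. Hence $P_t\le CG^2$, so $P\le C$, and then $J\le C$ by \eqref{rep}.

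Finally, $\|N\|_2\le C(1+\|G\|_\infty)(1+\|G\|_2)$, so $N\in L^2(0,T^*;L^2)$. For $t>0$ we may take $\phi=G_t\in V$ in \eqref{aux}. This gives $\frac d{dt}\|G\|_V^2\le C\|N\|_2^2$, so $\|G\|_V\le C$.
\end{proof}

Lemmas \ref{finite} and \ref{bounds} contradict \eqref{blow}. This proves Theorem \ref{T1r}.\qed

\section{Proof of Theorem \ref{T2}}

\subsection{Reformulation of Theorem \ref{T2}}

Suppose that a finite energy solution exists. Since $u$ is bounded, we may enlarge $R$ so that $\supp\rho(\cdot,t)\subset B_R$ on $[0,T]$. Multiply the third equation of \eqref{full} by $-e_-$, where $e_-=\max\{-e,0\}$. As $Q\ge0$,
\begin{equation}\label{neg}
\frac12\frac d{dt}\int\rho e_-^2+\kappa\|\nabla e_-\|_2^2\le(\gamma-1)\|\dv u\|_\infty\int\rho e_-^2 .
\end{equation}
Initially $\rho e_-=0$. Hence $\nabla e_-=0$, and so $e\ge0$.

Fix $t$ and a component $U$ of $\{|x|>R\}$. There $-\kappa\Delta e=Q\ge0$, so either $e\equiv0$ or $e>0$ in $U$. In the second case, choose $c>0$ with $e\ge c|x|^{-n/2}$ on $U\cap\{|x|=2R\}$. Since $n\le4$,
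\[
\Delta|x|^{-n/2}=\tfrac14n(4-n)|x|^{-n/2-2}\ge0 .
\]
So $e-c|x|^{-n/2}$ is superharmonic, and it tends to zero at infinity. It is therefore nonnegative in $U\cap\{|x|>2R\}$, which contradicts $e\in L^2$. Thus $e=0$ outside $B_R$, and it suffices to prove the following.

\begin{theorem}\label{T2r}
Let $n\ge1$ and $\kappa>0$. If a finite energy solution of \eqref{full} has $\rho,e\ge0$, and $\rho=e=0$ outside $B_R$ on $[0,T]$, then $E_0=0$.
\end{theorem}

This is essentially \cite[Theorem 1.3]{LWX}. We give a short proof by duality.

\subsection{Proof of Theorem \ref{T2r}}

Let $z=x_1+2R-3Rt/T$ and $\phi=z_+^j$ with $j\ge3$. On $B_R$ we have $z\le3R$. Also $\phi>0$ on $B_R$ at $t=0$, and $\phi=0$ on $B_R$ at $t=T$. By the energy equation,
\[
\frac d{dt}\int\rho e\phi
\ge\int e\big(\rho\dot\phi-(\gamma-1)\rho\phi\dv u+\kappa\Delta\phi\big)
\ge\int e\,z_+^{j-2}\big(\kappa j(j-1)-Cj-C\big),
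\]
with $C$ independent of $j$. For large $j$ the right side is nonnegative. Hence $\int\rho_0e_0\phi(\cdot,0)\le0$, that is, $\rho_0e_0=0$.

The same argument applies from any initial time, so $\rho e\equiv0$. Then $Q(\nabla u)=-\kappa\Delta e$, whence $\int Q(\nabla u)=0$ and $u=0$. Thus $E_0=0$.\qed

\section{Proof of Theorem \ref{T3}}

\subsection{Reformulation of Theorem \ref{T3}}

Let $\eta$ be the flow with $\eta(x,0)=x$, and let $\varrho=\rho(\cdot,0)$. Put
\[
v=u\circ\eta,\quad \fe=e\circ\eta,\quad P=p\circ\eta,\quad
F=\nabla\eta=I+\int_0^t\nabla v,\quad J=\det F,\quad Z=\nabla v\,F^{-1}.
\]
Then $\rho\circ\eta=\varrho/J$. By the Piola identity, the momentum equation becomes
\begin{equation}\label{mom}
\varrho v_t=\dv\Sigma,\qquad \Sigma=(\Sb(Z)-PI)JF^{-T}.
\end{equation}
To avoid compatibility conditions, we start from rest at $t=-1$ and drive the gas until $t=0$. Let $\chi(t)$ be smooth, with $\chi=0$ near $t=-1$ and $\chi=1$ for $t\ge0$. Let $0\le\beta\in C_c^\infty(-1,0)$, $\beta\not\equiv0$. For (i), we solve \eqref{mom} on $(-1,1)$ with
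\begin{equation}\label{Pi}
P=\varepsilon\chi\varrho^\gamma J^{-\gamma}.
\end{equation}
For (ii), we solve it with $P=(\gamma-1)\varrho\fe/J$ and
\begin{equation}\label{heat}
\varrho\fe_t=\kappa\dv(JF^{-1}F^{-T}\nabla\fe)+J(\Sb(Z)-PI):Z+\varepsilon\beta\varrho .
\end{equation}
On $[0,1]$ these are \eqref{isen} with $A=\varepsilon$, and \eqref{full}, respectively.

\subsection{Construction of the solutions}

The next lemma is also used in Section 5. In it, $n\ge2$, and $\varrho\ge0$ is any bounded, compactly supported function with $\int\varrho>0$. We give $D$ the norm $\|\nabla w\|_2+\|\sqrt\varrho\,w\|_2$. Then $C_c^\infty$ is dense in $D$, and $D\subset H^1_{\rm loc}$ continuously.

\begin{lemma}\label{linear}
Let $\cL=L$ or $\cL=\kappa\Delta$ with $\kappa>0$. Let $0<t_2-t_1\le2$ and $N\ge1$. Suppose $f\in H^N(t_1,t_2;L^2)$ and $\partial_t^jf(t_1)=0$ for $j<N$. Then
\[
\varrho w_t-\cL w=\dv f
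\]
has a unique solution $w=\cR_\cL f\in H^N(t_1,t_2;D)$ with $\partial_t^jw(t_1)=0$ for $j<N$. Moreover $\|w\|_{H^ND}\le C\|f\|_{H^NL^2}$, with $C$ independent of $t_1,t_2$.
\end{lemma}

\begin{proof}
Let $t_1=0$. Extend $g=\partial_t^Nf$ by zero, and let $\hat g(z)$ be its Laplace transform. For $\operatorname{Re}z\ge1$, the form of $z\varrho-\cL$ is coercive on $D$, uniformly in $z$. By the Lax--Milgram theorem, $(z\varrho-\cL)\hat h=\dv\hat g$ has a solution that is holomorphic in $z$ and satisfies $\|\hat h\|_D\le C\|\hat g\|_2$. By the Paley--Wiener theorem, $\hat h$ is the transform of a function $h$ which vanishes for $t<0$ and has $\|e^{-t}h\|_{L^2D}\le C\|g\|_{L^2L^2}$. Integrating $h$ in time $N$ times gives $w$. Uniqueness follows by testing with $w$.
\end{proof}

Now let $n\ge3$, let $\varrho$ be as in Theorem \ref{T3}, and take $N$ large in terms of $m$ and $n$. Set
\[
\cH=\bigcap_{j=0}^NH^j(-1,1;H^{2N-2j}),\qquad
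\cH_0=\{f\in\cH:\partial_t^jf(-1)=0,\ j<N\},
\]
\[
\cX=\{w\in H^N(-1,1;D):\ \nabla w\in\cH,\ \partial_t^jw(-1)=0,\ j<N\}.
\]
For $2N>n/2+1$, the parabolic Sobolev space $\cH$ is a Banach algebra, and $\cH_0$ is an ideal. We need two further facts.

First, $\cR_\cL:\cH_0\to\cX$ is bounded. Indeed, for $j<N$ elliptic regularity gives
\[
\|\nabla\partial_t^jw\|_{H^{2N-2j}}\le C\big(\|\partial_t^jw\|_D+\|\partial_t^jf\|_{H^{2N-2j}}+\|\varrho\,\partial_t^{j+1}w\|_{H^{2N-2j-1}}\big).
\]
The last term is at most $C(\|\partial_t^{j+1}w\|_D+\|\nabla\partial_t^{j+1}w\|_{H^{2N-2j-2}})$. So the claim follows from Lemma \ref{linear} by downward induction on $j$.

Second, $(f,g)\mapsto\nabla\Delta^{-1}(fg)$ is bounded from $\cH\times\cH_0$ to $\cH_0$. This is because $\|\nabla\Delta^{-1}h\|_{H^s}\le C(\|h\|_{H^s}+\|h\|_1)$ for $n\ge3$, and $fg\in\cH_0\cap H^NL^1$.

The equations \eqref{mom} and \eqref{heat} can now be written as
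\begin{align*}
v&=\cR_L\big[\Sigma-\Sb(\nabla v)\big],\\
\fe&=\cR_{\kappa\Delta}\Big[\kappa(JF^{-1}F^{-T}-I)\nabla\fe+\nabla\Delta^{-1}\big(J(\Sb(Z)-PI):Z+\varepsilon\beta\varrho\big)\Big].
\end{align*}
Note that $F-I\in\cH$ and $\varrho\fe\in\cH_0$. So the right sides are analytic near the origin as functions of $(\varepsilon,v,\fe)\in\R\times\cX\times\cX$, and they vanish at the origin.

In case (i) only the first equation is used, and its right side has zero derivative in $v$ at the origin. In case (ii) the derivative in $(v,\fe)$ at the origin is
\[
(v,\fe)\mapsto\big(-(\gamma-1)\cR_L[\varrho\fe I],\,0\big),
\]
which is nilpotent. In both cases the implicit function theorem gives a unique small solution for each small $\varepsilon>0$. In case (i) with $\varrho$ even, $-v(-x,t)$ is also a small solution, so $v$ is odd.

For small $\varepsilon$ we have $|F-I|\le\frac12$, so $\eta=x+\int_0^tv$ is a diffeomorphism of $\R^n$. The functions $v$ and $\fe$ are bounded, because $\cX\subset H^N L^\infty$ up to a loss of finitely many time derivatives. Since $N$ is large, the chain rule gives Eulerian functions with
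\[
\rho,\ p,\ \nabla u,\ \nabla e\in C^2([-1,1];H^m),\qquad u,e\in C^2([-1,1];D\cap L^\infty).
\]
The supports of $\rho$ and $p$ stay in a fixed ball. It remains to show that $u,e\in C^1([-1,1];L^2)$.

The function $f=Lu=\rho\dot u+\nabla p$ lies in $C^1([-1,1];L^2)$ and is supported in that ball. Since $u\in D$, its Fourier transform is the inverse symbol of $L$, of size $|\xi|^{-2}$, applied to $\hat f$. We always have $|\hat f|\le C\|f\|_2$, and $|\xi|^{-2}\in L^2_{\rm loc}$ for $n\ge5$. If $f$ is odd, then $|\hat f|\le C|\xi|\|f\|_2$, and $|\xi|^{-1}\in L^2_{\rm loc}$ for $n\ge3$. In either case $u\in C^1([-1,1];L^2)$.

In case (ii), the energy equation shows that $\Delta e\in C^1([-1,1];L^1\cap L^2)$. Since $n\ge5$, we get $e\in C^1([-1,1];L^2)$ in the same way.

To finish (i), take $\varepsilon=Aa^{\gamma+1}$. Then $\big(a\rho(x,t/a),\,a^{-1}u(x,t/a)\big)$ solves \eqref{isen} on $[0,a]$, with initial density $a\varrho$.

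To finish (ii), note that \eqref{neg} holds on $[-1,1]$, because the source is nonnegative. So $e\ge0$. Suppose $\fe(x_0,0)=0$ at a point where $\varrho(x_0)>0$. Near $x_0$, \eqref{heat} shows that $\fe$ is a nonnegative supersolution of a uniformly parabolic equation. The strong maximum principle then gives $\fe=0$ near $x_0$ for $-1<t\le0$. This contradicts \eqref{heat} at the times when $\beta>0$. Hence $e_0>0$ on $\{\varrho>0\}$.\qed

\section{Proof of Theorem \ref{T4} and Corollary \ref{Cor}}

\subsection{Analyticity of the particle paths}

\begin{lemma}\label{analytic}
Let $n=2,3$, and let $\eta$ be the flow of a strong continuation to $[0,T_1)$. For every ball $B$, the map $t\mapsto\eta(\cdot,t)$ is real analytic on $(0,T_1)$ with values in $W^{1,\infty}(B)$.
\end{lemma}

\begin{proof}
Fix a time in $(0,T_1)$ and shift it to $0$. Use the Lagrangian variables of Section 4.1, based at this time, on an interval $(-\tau,\tau)$ with $\tau\le1$. Changing the base time composes $\eta$ with a fixed bi-Lipschitz map, so it suffices to prove analyticity at $0$ in these variables.

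The space $W$ is an algebra contained in $L^\infty$. Gronwall's inequality for $F_t=(\nabla u\circ\eta)F$ gives $F-I\in L^\infty W$. Also $\dot u\in L^2D$ by \eqref{strong}. Hence $v\in H^1D$ and $\nabla v\in L^2W$. With $\Pi=PJ^\gamma$, the system consists of \eqref{mom} and
\begin{equation}\label{odes}
F_t=\nabla v,\qquad \Pi_t=\theta(\gamma-1)J^\gamma Q(Z),\qquad P=\Pi J^{-\gamma}.
\end{equation}

\emph{Step 1: function spaces.} Let $\cI g=\int_{-\tau}^tg$, and define $\cK$ and $\cM$ by the norms
\[
\|g\|_\cK=\|g\|_{L^2W}+\|g_t\|_{L^2L^2}+\|g\|_{L^\infty L^2},\qquad
\|a\|_\cM=\|a\|_{L^\infty W}+\|a_t\|_{L^2W}.
\]
Let $\cK_0=\{g\in\cK:g(-\tau)=0\}$. Constants in Steps 1 and 2 are independent of $\tau$. By H\"older's inequality, $\cM$ is an algebra and
\begin{equation}\label{prod1}
\|ag\|_\cK\le C\|a\|_\cM\|g\|_\cK,\qquad
\|\cI g\|_\cM\le C\|g\|_{L^2W},\qquad
\|\cI(gh)\|_\cK\le C\|g\|_\cK\|h\|_\cK .
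\end{equation}
If $h\in\cK_0$, then $\|\cI h\|_{L^\infty W}+\|h\|_{L^\infty L^2}\le C\sqrt\tau\|h\|_\cK$. Using also $\|gh\|_{L^2L^2}\le\|g\|_{L^2L^\infty}\|h\|_{L^\infty L^2}$, we obtain
\begin{equation}\label{prod2}
\|g\,\cI h\|_\cK+\|\cI(gh)\|_\cK\le C\sqrt\tau\,\|g\|_\cK\|h\|_\cK\qquad(h\in\cK_0).
\end{equation}
Our solution satisfies $\|\nabla v\|_\cK+\|\Pi\|_\cK\le C$, and $\|F-I\|_\cM\to0$ as $\tau\to0$.

Let $\cY=\{w\in H^1D:w(-\tau)=0,\ \nabla w\in\cK\}$. For $w=\cR_Lf$ and $s=2,r$, elliptic regularity gives
\[
\|\nabla^2w\|_s\le C\|\varrho w_t-\dv f\|_s\le C(\|w_t\|_D+\|f\|_W),
\]
since $\varrho$ has compact support and $r\le6$. By Lemma \ref{linear} with $N=1$, the operator $\cR_L:\cK_0\to\cY$ is bounded, uniformly in $\tau$.

\emph{Step 2: a change of time.} Take $\psi\in C_c^\infty(-\tau,\tau)$ with $\psi(0)=1$, and put $\varphi_\zeta(t)=t+\zeta\psi(t)$. For small $(\zeta,w)\in\R\times\cY$, define $\Sigma(\zeta,w)$ as follows. Replace $v$ by $v+w$ in \eqref{odes} and in $Z$. Multiply the right sides of the two differential equations in \eqref{odes} by $\varphi_\zeta'$. Integrate them from the unchanged values $F(-\tau)$ and $\Pi(-\tau)$, and insert the result in the formula for $\Sigma$. Set
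\[
\Phi(\zeta,w)=\cR_L\big[\varphi_\zeta'\,\Sigma(\zeta,w)-\Sigma(0,0)-\Sb(\nabla w)\big].
\]
The bracket vanishes at $t=-\tau$. By \eqref{prod1}, for each small $\tau$ the map $\Phi$ is analytic from a neighbourhood of $(0,0)$ into $\cY$. Also $\Phi(0,0)=0$.

At $(0,0)$, the derivative of the bracket in the direction $w$ is a finite sum of terms of the forms
\[
a\nabla w,\qquad b\,g\,\cI\nabla w,\qquad b\,\cI(b'\,\nabla v\,h).
\]
Here $\|a\|_\cM\le C\|F-I\|_\cM$, the factors $b,b'$ are analytic functions of $F$, $g$ is $\nabla v$ or $\Pi$, and $h$ is $\nabla w$ or $\nabla v\,\cI\nabla w$. By \eqref{prod1} and \eqref{prod2},
\[
\|D_w\Phi(0,0)\|\le C(\|F-I\|_\cM+\sqrt\tau).
\]
Fix $\tau$ so that this is less than $1$. By the analytic implicit function theorem, $w=\Phi(\zeta,w)$ has a unique small solution $w_\zeta$ for small $\zeta$, and $w_\zeta$ is analytic in $\zeta$.

\emph{Step 3: conclusion.} For small $\zeta$, $\varphi_\zeta$ is a diffeomorphism of $[-\tau,\tau]$. By the chain rule, $w=v(\cdot,\varphi_\zeta)-v$ solves $w=\Phi(\zeta,w)$. It tends to $0$ in $\cY$ as $\zeta\to0$, as one sees by approximating $v$ with functions smooth in time. So it equals $w_\zeta$. Since $\varphi_\zeta(0)=\zeta$,
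\[
\eta(\cdot,\zeta)=\eta(\cdot,-\tau)+\int_{-\tau}^0(1+\zeta\psi')(v+w_\zeta)\,dt,
\]
which is analytic in $\zeta$ with values in $W^{1,\infty}(B)$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

We begin with the isentropic cases, and suppose that $T_1=\infty$. The energy identity gives
\begin{equation}\label{diss}
\sup_t\int(\rho|u|^2+\rho^\gamma)+\int_0^\infty\|\nabla u\|_2^2\,dt<\infty .
\end{equation}
For $t\le T$, the function $Lu$ has compact support and $u\in L^2$. Let $\phi$ be a polynomial vector field of degree $j\le1$, with $j\le2-n/2$. Let $\omega$ be a cutoff equal to $1$ on the unit ball. Since $L\phi=0$, for large $s$ we have
\[
\Big|\int Lu\cdot\phi\Big|=\Big|\int u\cdot L\big(\omega(\cdot/s)\phi\big)\Big|\le Cs^{j-2+n/2}\|u\|_{L^2(|x|>s)}\longrightarrow0 .
\]
Hence on $[0,T]$,
\begin{equation}\label{moments}
\frac d{dt}\int\rho u=0\quad(n=2,3),\qquad
\frac{d^2}{dt^2}\int\rho|x|^2=2\int\rho|u|^2+4\int p\quad(n=2).
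\end{equation}
These integrals equal $\int\rho_0\eta_t$, $\int\rho_0|\eta|^2$, $\int\rho_0|\eta_t|^2$ and $A\int\rho_0^\gamma J^{1-\gamma}$. By Lemma \ref{analytic} they are analytic in $t>0$. So \eqref{moments} holds for all $t>0$.

\emph{Case (a).} By \eqref{moments}, the centre of mass $\bar x(t)$ moves with constant velocity. The function $y=\int\rho|x-\bar x|^2$ then satisfies
\[
y''\ge4\int p,\qquad y'=2\int\rho(u-b)\cdot(x-\bar x)\quad\text{for every }b\in\R^2 .
\]
If $y'\le0$ for all $t$, then $y$ is bounded, and half of the mass stays in a ball of fixed radius. Then $\int p\ge c>0$, so $y'\to\infty$, which is absurd. Since $y$ is convex, we conclude that $y'\ge c>0$ for large $t$.

Let $\sigma=(1+|x-\bar x|^2)^{-2}$. Trudinger's inequality on the sphere \cite{Mo}, after stereographic projection, gives absolute constants $\alpha,C>0$ and a vector $b=b(t)$ such that
\[
\int\exp\big(\alpha|u-b|^2/\|\nabla u\|_2^2\big)\,\sigma\,dx\le C
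\]
(if $\nabla u=0$, take $b=u$ in what follows). Apply $s_1s_2\le s_1\log s_1+e^{s_2}$ with $s_1=\rho/\sigma$, and integrate against $\sigma\,dx$. By \eqref{diss} and Jensen's inequality,
\[
\alpha\int\rho|u-b|^2\le\|\nabla u\|_2^2\Big(\int\rho\log\rho+2\int\rho\log(1+|x-\bar x|^2)+C\Big)\le C\|\nabla u\|_2^2\log(2+y).
\]
So for large $t$,
\[
cy'\le(y')^2\le Cy\log(2+y)\,\|\nabla u\|_2^2 .
\]
Since $y\to\infty$ and $\int^\infty dy/(y\log(2+y))=\infty$, this contradicts \eqref{diss}.

\emph{Case (b).} Split the momentum integral at the level $\rho=K$. By H\"older's inequality and \eqref{diss},
\[
0<\Big|\int\rho_0u_0\Big|=\Big|\int\rho u\Big|\le K^{1/6}M^{5/6}\|u\|_6+CK^{(1-\gamma)/2}.
\]
Taking $K$ large and using Sobolev's inequality, we get $\|\nabla u\|_2\ge c>0$ for all $t$. This contradicts \eqref{diss}.

\emph{Case (c).} For $t\le T$, the energy equation gives $Q(\nabla u)=0$ on the connected set $\eta(\{|x|>R\},t)$. Since $2\mu+n\lambda>0$, $u$ is a rigid motion there, and since $u\in L^2$, it vanishes. So $\eta(x,t)=x$ for $|x|>R$ and $t\le T$. By Lemma \ref{analytic}, the same holds for all $t<T_1$.

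Thus $\rho,u,p$ vanish outside $B_R$ on $[0,T_1)$. By \eqref{pres}, $p\ge0$ and the total energy is conserved. The function $y=\int\rho|x|^2$ satisfies
\[
0\le y\le MR^2,\qquad y''=2\int\rho|u|^2+2n\int p\ge2kE_0 .
\]
For $t<T_1$ it follows that $\frac12kE_0t^2\le y(0)+y(t)-2y(t/2)\le2MR^2$. This is the stated bound.\qed

\subsection{Proof of Corollary \ref{Cor}}

Suppose that a finite energy solution exists. By Theorem \ref{T4}, it is enough to find a strong continuation to $[0,\infty)$.

In cases (i) and (ii) we use \cite[Theorem 1.4]{LeX} and \cite[Theorem 1.2]{XZ}, respectively. For compactly supported $\rho_0\in W$ and $u_0\in H^1$ satisfying the stated condition, they give a unique global strong solution, in a class which locally in time contains the finite energy solutions. On compact subintervals of $(0,\infty)$ it satisfies
\[
\rho\in L^\infty W,\qquad u\in H^1D,\qquad \nabla u\in L^2W,\qquad \sqrt\rho\,u_t\in L^\infty L^2 .
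\]
Only the boundedness of $u$ in \eqref{strong} remains to be checked. On such an interval $\rho$ has compact support. So $f=Lu=\rho\dot u+\nabla p$ has compact support and lies in $L^\infty L^{4/3}$. It has mean zero, because $\nabla u\in L^2(\R^2)$. Hence $u=b(t)+\Gamma*f$, where $\Gamma$ is the fundamental solution of $L$, and $|\Gamma*f|\le C\|f\|_{4/3}$. The vector $b(t)$ is bounded since $u\in L^\infty D$.

In case (iii) we use the theorem of Huang--Li--Xin \cite{HLX}, in the form \cite[Theorem 1.3]{LX}. It applies to data of small energy with compactly supported $\rho_0,p_0\in H^3$, $u_0\in H^2$ and $Lu_0-\nabla p_0\in\sqrt{\rho_0}\,L^2$. It gives a global solution which, on bounded time intervals, satisfies
\[
\rho,p\in L^\infty H^2,\qquad u\in L^\infty L^6,\qquad \nabla u\in L^\infty H^1\cap L^2H^2,\qquad \nabla u_t\in L^2L^2 .
\]
These bounds imply \eqref{strong}. Our data qualify, since $\nabla p_0=Lu_0-\rho_0\dot u(\cdot,0)\in H^2$. By the uniqueness of strong solutions \cite{CCK}, this global solution extends the given one.\qed

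\end{document}
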